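\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\BC{\mathbb{C}}
\newcommand\BE{\mathbb{E}}
\newcommand\BP{\mathbb{P}}
\newcommand\BR{\mathbb{R}}
\newcommand\BT{\mathbb{T}}
\newcommand\BZ{\mathbb{Z}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\frg{\mathfrak{g}}
\newcommand\One{\mathbf{1}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\vep{\varepsilon}
\newcommand\vp{\varphi}
\newcommand\vt{\vartheta}
\newcommand\ga{\gamma}
\newcommand\Ga{\Gamma}
\newcommand\la{\lambda}
\newcommand\om{\omega}
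\newcommand\Om{\Omega}
\newcommand\av{\operatorname{av}}
\newcommand\supp{\operatorname{supp}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}

\title[Multipliers of Fig\`a-Talamanca--Herz algebras]
{Multipliers of Fig\`a-Talamanca--Herz algebras\\ on nondiscrete groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $G$ is a nondiscrete locally compact group and $p\neq 2$, then every
pointwise multiplier of $A_p(G)$ is a Herz--Schur multiplier, with the same norm.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of C.~Herz \cite{H2} gives a sufficient condition for a continuous
function $m$ on a locally compact group $G$ to multiply the Fig\`a-Talamanca--Herz
algebra $A_p(G)$, $1<p<\infty$, into itself. The condition is that
\begin{equation} \label{f: HS}
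\big\|\big[m(x_ix_j^{-1})\,a_{ij}\big]\big\| \leq C\,\|a\|
\end{equation}
for all $n$, all $x_1,\ldots,x_n$ in $G$ and all $n\times n$ matrices $a=[a_{ij}]$, where
$\|\cdot\|$ is the operator norm on $\ell^p_n$. Such functions are called
\emph{Herz--Schur multipliers}. They form a Banach algebra $B_p(G)$, normed by the best
constant in \eqref{f: HS}, which is contractively contained in the algebra $MA_p(G)$ of
all multipliers of $A_p(G)$. They are precisely the completely bounded multipliers, by
results of M.~Bo\.zejko and G.~Fendler \cite{BF} for $p=2$ and of M.~Daws \cite{Da} in
general.

The problem of deciding when \eqref{f: HS} is also necessary goes back to \cite{H2},
where necessity is proved for amenable groups. Later work deals mostly with the Fourier
algebra $A_2(G)$. On nonabelian free groups the condition is not necessary \cite{Bo};
see \cite{X} for recent work on discrete groups. On semisimple Lie groups with finite
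centre it is necessary for multipliers that are bi-invariant under a maximal compact
subgroup \cite{CH}, and V.~Losert \cite{L} removed the invariance assumption in the case
of $SL(2,\BR)$. For $p\neq2$ we have found in the literature no nonamenable group for
which necessity is established. We solve the problem for all nondiscrete groups.

\begin{theorem} \label{t: main}
Suppose that $G$ is a nondiscrete locally compact group and that $p$ is in
$(1,\infty)\setminus\{2\}$. Then $MA_p(G)=B_p(G)$, with equality of norms.
\end{theorem}

\noindent
Neither assumption can be dropped: the conclusion fails for every $p$ on the free group
$F_\infty$, and it fails for $p=2$ on the Lie group $F_\infty\times\BT$ (see
Remark~\ref{rem: sharp}). The second example shows that the theorem rests on a
phenomenon that has no Hilbert space counterpart. So does our first corollary. For $p=2$
the corresponding criterion, due to J.~De~Canni\`ere and U.~Haagerup \cite{DH}, has
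$SU(2)$ in place of the circle, and no abelian group would do.

\begin{corollary} \label{c: circle}
Suppose that $G$ is any locally compact group and that $p$ is in
$(1,\infty)\setminus\{2\}$. A function $m$ is in $B_p(G)$ if and only if $m\otimes\One$
is in $MA_p(G\times\BT)$, and the two norms agree.
\end{corollary}

\begin{corollary} \label{c: ai}
Under the assumptions of Theorem~\ref{t: main}, $A_p(G)$ has an approximate identity that
is bounded in the multiplier norm if and only if $G$ is $p$-weakly amenable in the sense
of \cite{ALR}, and the best constants are the same.
\end{corollary}

\noindent
For instance, by a theorem of I.~Vergara \cite{V}, there is no such approximate identity
on connected simple Lie groups with finite centre and real rank at least two.

To prove Theorem~\ref{t: main} we construct measures $\mu_{ij}$, supported arbitrarily
close to $x_ix_j^{-1}$, whose linear combinations have almost the same norms as those of
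the matrix units of $\ell^p_n$. The main ingredient is a family of translation invariant
contractions from $\ell^p$ to $L^p$, $p<2$, that map their respective extremal functions
to one and the same function, although these extremals have different entropies. High
tensor powers of these contractions sort their inputs according to the size of their
values, and this feature survives conjugation by elements of $G$.

Section~\ref{s: Background} fixes the notation and collects the known results that we
need. The contractions just mentioned are constructed in Section~\ref{s: kernels}. In
Section~\ref{s: Statement} we state the result on the measures $\mu_{ij}$ and deduce
Theorem~\ref{t: main} from it. That result is proved in Section~\ref{s: td} for totally
disconnected groups and in Section~\ref{s: Lie} for all the others.

The letters $c$ and $C$ stand for positive constants, whose values need not be the same
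at each occurrence.

\section{Background and preliminary results} \label{s: Background}

\subsection{The algebra $A_p(G)$}
Lebesgue spaces on $G$ refer to a left Haar measure. We write $\la(x)F(y)=F(x^{-1}y)$ and
$\mu*F=\int\la(x)F\wrt\mu(x)$, and we denote by $\|\mu\|_{Cv_p}$ the norm of
$F\mapsto\mu*F$ on $L^p(G)$. The space $A_p(G)$ consists of the functions
$$
u(x)=\sum_k\langle\la(x)F_k,H_k\rangle,
\qquad \sum_k\|F_k\|_p\,\|H_k\|_{p'}<\infty,
$$
and the norm of $u$ is the infimum of the sums on the right. For a finite measure $\mu$,
clearly $\|\mu\|_{Cv_p}$ is the supremum of $|\int u\wrt\mu|$ over the unit ball of
$A_p(G)$. Hence
\begin{equation} \label{f: action}
\|m\mu\|_{Cv_p}\leq\|m\|_{MA_p}\,\|\mu\|_{Cv_p}.
\end{equation}
We shall use the following results of Herz \cite{H1,H2}.

\begin{theorem} \label{t: Herz}
The following hold:
\begin{enumerate}
\item[(i)] $A_p(G)$ is a regular Banach algebra of continuous functions under pointwise
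multiplication; in particular, its multipliers are bounded and continuous;
\item[(ii)] if $u$ is in $A_p(G)$ and $u(x)=0$, then $u$ is a limit in $A_p(G)$ of
functions that vanish in a neighbourhood of $x$;
\item[(iii)] $B_p(G)\subseteq MA_p(G)$ and $\|m\|_{MA_p}\leq\|m\|_{B_p}$.
\end{enumerate}
\end{theorem}

The map $m\mapsto\check m$, where $\check m(x)=m(x^{-1})$, is an isometry of $MA_p(G)$
onto $MA_{p'}(G)$ and, by transposition, of $B_p(G)$ onto $B_{p'}(G)$. Therefore
\emph{we assume henceforth that $1<p<2$}.

\subsection{Random kernels}
A \emph{random kernel} on a countable set $\Ga$ is a bounded measurable function
$Z:\Om\times\Ga\to\BC$, where $(\Om,\BP)$ is a probability space. We usually omit the
variable in $\Om$. For finitely supported $F$ we write
$\langle Z,F\rangle=\sum_\ga Z(\ga)F(\ga)$, and for $1<r<2$ we set
$$
[Z]_r:=\sup\big\{\|\langle Z,F\rangle\|_{L^{\max(r,p)}(\Om)}:\|F\|_{\ell^r(\Ga)}\leq1\big\}.
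$$

\begin{definition}
Suppose that $\eta>0$ and $0\leq b<b'\leq\infty$. We say that $Z$ is \emph{$\eta$-tuned
to $(b,b']$} if there exist $r_-$ and $r_+$, with $1<r_-<p<r_+<2$, such that
$[Z]_{r_\pm}$ are finite and
$$
[Z]_p\leq1,\qquad [Z]_{r_+}\,b^{1-p/r_+}\leq\eta,\qquad [Z]_{r_-}\,(b')^{1-p/r_-}\leq\eta.
$$
\end{definition}

If a measure space $X$ is partitioned into finitely many sets $X_\ga$, $\ga\in\Ga$, of
measure one, then we extend our notation by setting
$\langle Z,F\rangle=\sum_\ga Z(\ga)\int_{X_\ga}F$ for $F$ in $L^p(X)$.

\begin{lemma} \label{l: kernels}
The following hold:
\begin{enumerate}
\item[(i)] the kernel $Z\otimes Z'$ on $\Ga\times\Ga'$, defined over the product of the
probability spaces, satisfies $[Z\otimes Z']_r\leq[Z]_r\,[Z']_r$;
\item[(ii)] if $Z_t$ are finitely many kernels supported in disjoint subsets of $\Ga$,
and $\sigma_t$ are independent symmetric signs, independent of the $Z_t$, then
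$[\sum_t\sigma_tZ_t]_r\leq\max_t[Z_t]_r$;
\item[(iii)] if $Z$ is $\eta$-tuned to $(b,b']$, then
$\|\langle Z,F\rangle\|_{L^p(\Om)}\leq\|F\|_{L^p(X)}$. If, moreover,
$\|F\|_{L^p(X)}\leq\rho$ and $|F|$ takes no value in $(b\rho,b'\rho]$, then
$\|\langle Z,F\rangle\|_{L^p(\Om)}\leq2\eta\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Set $s=\max(r,p)$. To prove (i), apply the two bounds in turn and use Minkowski's
inequality in between; this is allowed because $s\geq r$. Part (ii) follows from
$\BE|\sum\sigma_tz_t|^s\leq(\sum|z_t|^2)^{s/2}\leq\sum|z_t|^s$ and from
$\|\cdot\|_{\ell^s}\leq\|\cdot\|_{\ell^r}$.

As for (iii), integration over the sets $X_\ga$ is a contraction from $L^r(X)$ to
$\ell^r(\Ga)$ for every $r$. This gives the first statement. For the second, we may
assume that $\rho=1$. The part of $F$ where $|F|\leq b$ has $L^{r_+}$ norm at most
$b^{1-p/r_+}$, and the part where $|F|>b'$ has $L^{r_-}$ norm at most $(b')^{1-p/r_-}$.
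\end{proof}

\subsection{Some known inequalities}
By Hanner's theorem \cite{Hn}, for $F$ and $F'$ in the unit ball of $L^p$,
\begin{equation} \label{f: Hanner}
\|(F+F')/2\|_p\leq1-c\,\|F-F'\|_p^2.
\end{equation}
Set $\widehat F(\xi)=\int_\BR F(t)\e^{-2\pi i\xi t}\wrt t$. Beckner's theorem \cite{Be}
states that for $1<r<2$
\begin{equation} \label{f: Beckner}
\|\widehat F\|_{r'}\leq\beta_r\,\|F\|_r,
\qquad \beta_r:=\big(r^{1/r}/(r')^{1/r'}\big)^{1/2},
\end{equation}
with equality for Gaussians. If $X_t$ are $M\times M$ matrices, $M\geq2$, and $\sigma_t$
are independent symmetric signs, then (see \cite[Section~4]{T})
\begin{equation} \label{f: Tropp}
\BE\,\Big\|\sum_t\sigma_tX_t\Big\|_{2\to2}^2\leq C\log M\,\sum_t\|X_t\|_{2\to2}^2.
\end{equation}
Finally, suppose that $Y$ is a real function of at most $L$ independent random variables,
and that changing one of them changes $Y$ by at most $\Delta$. McDiarmid's inequality
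\cite{Mc} states that
\begin{equation} \label{f: McD}
\BP\big(|Y-\BE Y|>t\big)\leq2\exp\big(-2t^2/(L\Delta^2)\big).
\end{equation}

\section{Boundedness results for random kernels} \label{s: kernels}

In this section the kernels are defined on discrete abelian groups, and convolution
refers to counting measure. We write $\vt:=1/r-1/p$.

\begin{lemma} \label{l: finite}
Suppose that $D$ is a finite abelian group of order $\ell\geq3$. There exist random
kernels $\chi$, $Z^+$ and $Z^-$ on $D$, defined over the same finite probability space,
unit vectors $f^\pm$ in $\ell^p(D)$, and real numbers $h_+>h_-$ such that the following
hold:
\begin{enumerate}
\item[(i)] $|\chi|=1$ and $Z^+*f^+=Z^-*f^-=\chi$;
\item[(ii)] $[Z^\pm]_p=1$;
\item[(iii)] $\log[Z^\pm]_r=h_\pm\vt+o(\vt)$ as $r$ tends to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote by $\av$ the mean value on $D$. For small real $\vep\neq0$ set
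$$
\vp:=1+\vep\,(\ell\,\One_{\{0\}}-1),\qquad \vp_s:=\vp(\cdot-s),\qquad
f:=\vp/\|\vp\|_{\ell^p}.
$$
The quotient $\av(\vp_s\vp^{p-1})/\av\vp^p$ is the same for all $s\neq0$; we call it
$1-\tau$. If $\e^z$ is the ratio between $\vp(0)$ and the other value of $\vp$, then
\begin{equation} \label{f: tau}
\tau=\frac{(\e^z-1)(\e^{(p-1)z}-1)}{\ell+\e^{pz}-1}
=\frac{p-1}{\ell}\,z^2\,\Big[1+\frac12\Big(1-\frac2\ell\Big)pz+O(z^2)\Big].
\end{equation}
Since $z=\ell\vep+O(\vep^2)$, we have $\tau/\vep^2\to(p-1)\ell$ as $\vep\to0$.

Let $\chi$ be identically $1$ with probability $1-\tau$; with probability $\tau$, let its
values be independent symmetric signs $\sigma_s$. The Fourier transform of $f$ has no
zeros, so there is a unique kernel $Z$ such that $Z*f=\chi$. For the same reason, every
function on $D$ can be written uniquely as $F=\sum_sw_s\vp_s$. Explicitly,
\begin{equation} \label{f: Fw}
\av F=\sum_sw_s,\qquad F(s)=\av F+\vep\,(\ell w_s-\av F).
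\end{equation}
Since $\vp$ is even, $\langle Z,F\rangle=\|\vp\|_{\ell^p}\sum_sw_s\chi(s)$. We
\emph{claim} that if $|\vep|$ is small enough, then
\begin{equation} \label{f: claim}
\BE\Big|\sum_sw_s\chi(s)\Big|^p\leq\frac{\av|F|^p}{\av\vp^p},
\end{equation}
with equality exactly when $w$ is a multiple of one of the basis vectors $e_s$.

Equality for these vectors is obvious. Suppose that $w\neq0$ and that the left hand side
of \eqref{f: claim} is at least the right hand side. We first show that $F$ is almost
constant. Set $S:=\sum_sw_s\sigma_s$, so that the left hand side equals
$(1-\tau)|\av F|^p+\tau\,\BE|S|^p$. Denote by $|w|$ the Euclidean norm of $w$. Normalize
$\av|F|^p=1$ and set $d:=(\av|F-\av F|^p)^{1/p}$. By \eqref{f: Hanner}, applied to $F$
and $\av F$, we have $|\av F|\leq1-cd^2$. By \eqref{f: Fw}, $|w|\leq C(1+d/|\vep|)$. Thus
$$
1-C\vep^2\leq1-cd^2+C\vep^2\,(1+d/|\vep|)^p.
$$
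Since $p<2$, it follows that $d\leq C|\vep|$. We may therefore rescale $w$ so that
$\sum_sw_s=1$, and then $|w|\leq C$, with $C$ independent of $\vep$.

On the complex hyperplane $\sum_sw_s=1$, consider the difference of the two sides of
\eqref{f: claim} divided by $\vep^2$, namely
$$
\Theta_\vep(w):=\frac{\tau}{\vep^2}\,\big(\BE|S|^p-1\big)
-\frac{\av|F|^p-\av\vp^p}{\vep^2\av\vp^p}.
$$
Here $F=1+\vep(\ell w-1)$, and Taylor's formula gives
$$
\av|F|^p=1+\frac p2\,\vep^2\,\big[(p-1)(\ell\,|\Re w|^2-1)+\ell\,|\Im w|^2\big]+O(\vep^3),
$$
where the error is $O(\vep^3)$ in $C^2$ on bounded sets. Moreover $\BE|S|^p$ is smooth
near each $e_s$, and $\BE|S|^2=|w|^2$. Hence $\Theta_\vep$ converges, uniformly on
bounded sets and in $C^2$ near each $e_s$, to
$$
\Theta_0(w)=-(p-1)\,\ell\;\BE\,\kappa(|S|^2)-\frac{p(2-p)}{2}\,\ell\,|\Im w|^2,
\qquad \kappa(t):=1+\frac p2(t-1)-t^{p/2}.
$$
The function $\kappa$ is nonnegative, it vanishes only at $1$, and $\kappa''(1)>0$. Thus
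$\Theta_0\leq0$, and $\Theta_0(w)=0$ only if $w$ is real and $|S|=1$ identically. In that
case $|w|=1$, and the identity $\BE S^4=3|w|^4-2\sum w_s^4$ forces $w$ to be one of the
$e_s$. If $w=e_s+v$, then $|S|^2-1=2\sum_t\sigma_s\sigma_t\Re v_t+O(|v|^2)$, so the
Hessian of $\Theta_0$ at $e_s$ is negative definite.

Finally, $\Theta_\vep(e_s)=0$ and $e_s$ is a critical point of $\Theta_\vep$. Indeed,
$\BE[\chi(s)\chi(t)]=1-\tau$ for $s\neq t$, so that, by the definition of $\tau$, both
sides of \eqref{f: claim} have at $e_s$ the differential
$$
v\mapsto p\,\Re\Big[v_s+(1-\tau)\sum_{t\neq s}v_t\Big].
$$
For small $|\vep|$ the function $\Theta_\vep$ is strictly concave in fixed balls around
the points $e_s$, and negative on the rest of the set $\{|w|\leq C\}$. So it is negative
on that set, except at the points $e_s$. This proves the claim. In particular, $[Z]_p=1$.

Now $\log[Z]_r$ is the maximum, over $F$ in a compact set, of
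$$
\log\|\langle Z,F\rangle\|_{L^{\max(r,p)}(\Om)}-\log\|F\|_{\ell^r}.
$$
On either side of $\vt=0$ this expression has a derivative in $\vt$ that is jointly
continuous in $(F,\vt)$. Hence the one-sided derivatives of the maximum at $\vt=0$ are
attained at maximizers for $\vt=0$. By the claim, these are the multiples of translates
of $f$, and for them $|\langle Z,F\rangle|$ is constant on $\Om$. Consequently
$$
\log[Z]_r=h\vt+o(\vt),\qquad h:=\sum_sf(s)^p\log f(s)^p.
$$
Set $\Lambda(t):=\log\big(1+(\e^t-1)/\ell\big)$. Then
$$
h+\log\ell=pz\,\Lambda'(pz)-\Lambda(pz)
=\frac{(\ell-1)p^2}{2\ell^2}\,z^2\,\Big[1+\frac23\Big(1-\frac2\ell\Big)pz+O(z^2)\Big],
$$
and comparison with \eqref{f: tau} yields
\begin{equation} \label{f: ratio}
\frac{h+\log\ell}{\tau}
=\frac{(\ell-1)p^2}{2\ell(p-1)}\,\Big[1+\frac16\Big(1-\frac2\ell\Big)pz+O(z^2)\Big].
\end{equation}
By \eqref{f: tau}, each small $\tau>0$ arises from a small positive and from a small
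negative value of $z$. These give two triples $(Z^\pm,f^\pm,h_\pm)$ with the same $\chi$.
Since $\ell\geq3$, \eqref{f: ratio} shows that $h_+>h_-$, as required.
\end{proof}

We also need a substitute for Lemma~\ref{l: finite} on the integers.

\begin{lemma} \label{l: integers}
There exist real numbers $h_+>h_-$ and, for each positive integer $R$, random kernels
$\chi$, $Z^+$, $Z^-$ on $\BZ$ and finitely supported unit vectors $f^\pm$ in
$\ell^p(\BZ)$ such that the following hold:
\begin{enumerate}
\item[(i)] $|\chi|=1$, and $\sup_\ga\|Z^\pm*f^\pm(\ga)-\chi(\ga)\|_{L^p(\Om)}$ tends to
$0$ as $R$ tends to $\infty$;
\item[(ii)] $[Z^\pm]_p\leq1$;
\item[(iii)] $\log[Z^\pm]_r\leq(h_\pm-\log R)\,\vt+o(\vt)$ as $r$ tends to $p$, uniformly
in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi$ be a positive even Gaussian on $\BR$ with $\|\psi\|_p=1$, and let $\xi$ be a
random variable with density $(\widehat\psi/\beta_p)^{p'}$. By H\"older's inequality and
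\eqref{f: Beckner},
\begin{equation} \label{f: window}
\BE\,\big|\widehat F(\xi)/\widehat\psi(\xi)\big|^2\leq C(r)^2\,\|F\|_{L^r(\BR)}^2,
\qquad C(r)^2:=\beta_p^{-p'}\beta_r^2\,\big\|\widehat\psi^{\,p'-2}\big\|_{r/(2-r)}.
\end{equation}
The function $C(r)$ is smooth, and $C(p)=1$. Define a kernel on $\BZ$ by
$$
\Xi(k):=\One_{\{|\xi|\leq R\}}\,\frac{R^{1/p}}{\widehat\psi(\xi)}
\int_{k/R}^{(k+1)/R}\e^{-2\pi i\xi t}\wrt t .
$$
Applying \eqref{f: window} to step functions, we get $[\Xi]_r\leq C(r)R^{-\vt}$. Let
$\psi_R$ be the sequence $\psi(k/R)\One_{\{|k|\leq R^2\}}$, normalized in $\ell^p(\BZ)$.
The step functions $R^{1/p}\psi_R(\lfloor Rt\rfloor)$ converge to $\psi$ in $L^p(\BR)$,
so \eqref{f: window} shows that $\langle\Xi,\psi_R\rangle$ tends to $1$ in $L^2(\Om)$.
Also,
\begin{equation} \label{f: Xi}
\Xi*\psi_R(k)=\e^{-2\pi i\xi k/R}\,\langle\Xi,\psi_R\rangle.
\end{equation}

Take the objects $\chi_D$, $Z_D^\pm$, $f_D^\pm$ of Lemma~\ref{l: finite} for
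$D=\BZ/3\BZ$, independent of $\xi$. For $k$ in $\BZ$ and $s$ in $\{0,1,2\}$ set
$$
\begin{gathered}
Z^\pm(3k+s):=Z_D^\pm(s)\,\Xi(k),\qquad f^\pm(3k+s):=f_D^\pm(s)\,\psi_R(k),\\
\chi(3k+s):=\chi_D(s)\,\e^{-2\pi i\xi k/R}.
\end{gathered}
$$
Parts (ii) and (iii) follow from Lemma~\ref{l: kernels}~(i); the factor $C(r)$ adds the
same constant to the two numbers $h_\pm$ of Lemma~\ref{l: finite}. To prove (i), observe
that
$$
Z^\pm*f^\pm(3k+s)=\sum_{s'=0}^2Z_D^\pm(s-s')\,f_D^\pm(s')\;
\Xi*\psi_R\big(k-\One_{\{s'>s\}}\big),
$$
and use \eqref{f: Xi} and the fact that $\e^{2\pi i\xi/R}$ tends to $1$ boundedly.
\end{proof}

We now amplify the gap between $h_+$ and $h_-$ by taking tensor powers, in the spirit of
\cite{Be}.

\begin{proposition} \label{p: system}
Suppose that $D$ is either $\BZ$ or a finite abelian group of order at least $3$, that
$n\geq1$ and that $\eta>0$. There exist an integer $N$, random kernels
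$\chi,Z_1,\ldots,Z_n$ on $D^N$, defined over the same space $\Om$, finitely supported
unit vectors $f_1,\ldots,f_n$ in $\ell^p(D^N)$, and numbers
$0=b_0<b_1<\cdots<b_n=\infty$ such that the following hold for every $j$:
\begin{enumerate}
\item[(i)] $Z_j$ is $\eta$-tuned to $(b_{j-1},b_j]$;
\item[(ii)] $|\chi|=1$ and $\|Z_j*f_j(\ga)-\chi(\ga)\|_{L^p(\Om)}\leq\eta$ for all $\ga$
in $D^N$;
\item[(iii)] if $D$ is finite, then $\Om$ is finite and $Z_j*f_j=\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma~\ref{l: finite} or Lemma~\ref{l: integers}, and set $R=1$ in the finite
case. Take $N=nk$ and
$$
Z_j:=(Z^+)^{\otimes jk}\otimes(Z^-)^{\otimes(n-j)k}.
$$
Define $f_j$ in the same way from $f^\pm$, and replace $\chi$ by $\chi^{\otimes N}$. For
$1\leq j<n$ define $b_j$ by
$$
p\log b_j=k\,\big[(j+\tfrac12)\,h_++(n-j-\tfrac12)\,h_--n\log R\big].
$$
By Lemma~\ref{l: kernels}~(i), $[Z_j]_p\leq1$. Since $1-p/r=-p\vt$, the same lemma gives
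$$
\log\big([Z_j]_r\,b^{1-p/r}\big)\leq k\,\big[-\tfrac12(h_+-h_-)\,|\vt|+o(\vt)\big]
$$
both when $b=b_{j-1}$ and $r>p$, and when $b=b_j$ and $r<p$. The error term does not
depend on $k$ or $R$. Fix $r_\pm$ so close to $p$ that the bracket is negative, and then
$k$ so large that (i) holds. If $D=\BZ$, we finally take $R$ so large that (ii) holds.
Part (iii) is clear.
\end{proof}

\section{Statement of the main result} \label{s: Statement}

Theorem~\ref{t: main} is a consequence of the following statement about convolution
operators.

\begin{theorem} \label{t: units}
Suppose that $G$ is nondiscrete, that $1<p<2$, and that $x_1,\ldots,x_n$ are distinct
points of $G$. For every neighbourhood $U$ of the identity and every $\vep>0$ there exist
finite measures $\mu_{ij}$, supported in $x_iUx_j^{-1}$, such that for all $n\times n$
matrices $a$
\begin{equation} \label{f: units}
(1-\vep)\,\|a\|\leq\Big\|\sum_{i,j}a_{ij}\,\mu_{ij}\Big\|_{Cv_p}\leq(1+\vep)\,\|a\|.
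\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t: main} and of its corollaries]
Suppose that $m$ is in $MA_p(G)$. By Theorem~\ref{t: Herz}~(iii), it suffices to prove
\eqref{f: HS} with $C=\|m\|_{MA_p}$. Since $m$ is continuous and $G$ has no isolated
points, we may assume that the $x_i$ are distinct.

Set $m_{ij}:=m(x_ix_j^{-1})$ and fix $\vep>0$. Choose $v$ in $A_p(G)$ equal to $1$ near
$x_ix_j^{-1}$, and apply Theorem~\ref{t: Herz}~(ii) to $(m-m_{ij})v$. We obtain a function
$u_{ij}$, with $\|u_{ij}\|_{A_p}<\vep$, that agrees with $m-m_{ij}$ near $x_ix_j^{-1}$. If
$U$ is small enough, then the measures of Theorem~\ref{t: units} satisfy
$$
\sum_{i,j}m_{ij}\,a_{ij}\,\mu_{ij}
=m\sum_{i,j}a_{ij}\,\mu_{ij}-\sum_{i,j}a_{ij}\,u_{ij}\,\mu_{ij}.
$$
By \eqref{f: action} and \eqref{f: units},
$$
(1-\vep)\,\big\|[m_{ij}a_{ij}]\big\|\leq(1+\vep)\,\big(\|m\|_{MA_p}+n^2\vep\big)\,\|a\|,
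$$
and we let $\vep$ tend to $0$.

Corollary~\ref{c: circle} follows because $G\times\BT$ is nondiscrete and \eqref{f: HS}
is the same condition for $m$ and for $m\otimes\One$. Corollary~\ref{c: ai} follows
because $p$-weak amenability is, by definition, the existence of an approximate identity
of $A_p(G)$ that is bounded in $B_p(G)$.
\end{proof}

\begin{remark} \label{rem: sharp}
The following argument is well known for $p=2$. Let $x_i$, $y_j$ be distinct free
generators of $F_\infty$, and suppose that $1<p\leq2$. Haagerup's inequality \cite{Ha}
and bilinear interpolation with $p=1$ give $\|\mu\|_{Cv_p}\leq3\|\mu\|_{\ell^p}$ for $\mu$
supported in the words of length two. The kernel of a convolution operator has $\ell^p$
norm at most the norm of the operator. Hence, if $[m(x_iy_j^{-1})]$ is an $n\times n$
Hadamard matrix and $m$ vanishes elsewhere, then $\|m\|_{MA_p}\leq3$. That matrix has norm
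at most $n^{1/p}$ and its entrywise square has norm $n$, so $\|m\|_{B_p}\geq n^{1/p'}$. By
the open mapping theorem, $MA_p(F_\infty)\neq B_p(F_\infty)$. For $p=2$, expansion in
Fourier series on $\BT$ shows that $m\otimes\One$ has the same multiplier norm as $m$, so
that equality fails on $F_\infty\times\BT$ too. We do not know whether, for $p\neq2$, it
fails on every nonamenable discrete group.
\end{remark}

\noindent
\textit{Outline of the proof of Theorem~\ref{t: units}.}
The measure $\mu_{ij}$ is built from the kernel $Z_j$ of Proposition~\ref{p: system}.
These kernels are tuned to disjoint intervals, so they act on essentially disjoint parts
of any given function. This leads to the upper bound. The lower bound comes from the fact
that $Z_j*f_j$ is essentially independent of $j$. If $G$ is totally disconnected, we tile
a finite quotient of a compact open subgroup with independent copies of the kernels.
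Otherwise we transfer the kernels to a one-parameter subgroup.

In both cases we write $T_a$ for convolution by $\sum a_{ij}\mu_{ij}$ and assume that
$\|a\|=1$. The symbol $o(1)$ will denote a quantity that tends to $0$ with $\eta$,
uniformly in $a$ and in all the choices made after that of $\eta$. We have to show that
$\|T_a\|=1+o(1)$.

\section{Analysis of the totally disconnected case} \label{s: td}

Suppose that $G$ is totally disconnected and nondiscrete. Fix a compact open subgroup
$K\subseteq U$ such that the sets $x_iK$ are disjoint, and normalize the Haar measure of
$G$ so that $K$ has mass one. Set $K':=\bigcap_jx_jKx_j^{-1}$, and denote by $I$ the
largest of the indices of $K'$ in the groups $x_jKx_j^{-1}$. Integrals over $K$ and $K'$
refer to their Haar probability measures.

\subsection{Construction of the measures}
We consider quotients $H=K/V$ by open normal subgroups, and write $M:=|H|$. Since $K$ is
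infinite, $M$ is unbounded. If the orders of the elements of these groups are unbounded,
we set $D:=\BZ$.

Otherwise only finitely many primes divide the numbers $M$, and for one of them, $\ell$,
the Sylow $\ell$-subgroups $P$ have unbounded order. A maximal abelian normal subgroup $A$
of $P$ is its own centralizer in $P$, so $|P|\leq|A|\,|A|!$. Thus the groups $A$ have
unbounded order and bounded exponent, and every power of $\BZ/\ell\BZ$ embeds in some $H$.
In this case we set $D:=(\BZ/\ell\BZ)^2$.

Now fix $\eta$ in $(0,1)$ and apply Proposition~\ref{p: system}. For $Q\subseteq D^N$ set
$$
Q^\circ:=\{\ga\in Q:\ga-\supp f_j\subseteq Q\text{ for all }j\}.
$$
If $D$ is finite, take $Q=D^N$. If $D=\BZ$, take $Q=\{0,\ldots,L-1\}^N$, with $L$ so large
that $|Q^\circ|\geq(1-\eta)|Q|$. There are quotients $H$ of arbitrarily large order for
which one can find a homomorphism $\iota:D^N\to H$, injective on $Q$, and a set
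$\mathcal T\subseteq H$ such that the \emph{tiles} $t\,\iota(Q)$, $t\in\mathcal T$, are
disjoint and cover at least $(1-\eta)M$ points. Indeed, if $D$ is finite, the tiles are
the left cosets of a copy of $D^N$. If $D=\BZ$, choose $g$ in $H$ of order at least
$L^N/\eta$ and set
$$
\iota(\ga):=g^{\ga_1+\ga_2L+\cdots+\ga_NL^{N-1}}.
$$
Then $\iota(Q)=\{g^k:0\leq k<L^N\}$, and we pack each left coset of $\langle g\rangle$
with translates of this set.

For $1\leq i\leq n$ and $t$ in $\mathcal T$, choose a symmetric sign $\sigma_{it}$ and a
point $\om_{it}$ of $\Om$ at random, all independently. Define kernels on $H$ by
$$
\cZ_{ij}\big(t\,\iota(\ga)\big):=\sigma_{it}\,Z_j(\om_{it},\ga)
\qquad\forall t\in\mathcal T\quad\forall\ga\in Q,
$$
and $\cZ_{ij}=0$ outside the tiles. By Lemma~\ref{l: kernels}~(ii), $\cZ_{ij}$ is
$\eta$-tuned to $(b_{j-1},b_j]$. Finally, define functions on $K$ and measures on $G$ by
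$$
\zeta_{ij}(k):=M^{1/p'}\cZ_{ij}(kV),
\qquad \mu_{ij}:=\delta_{x_i}*\zeta_{ij}*\delta_{x_j^{-1}}.
$$

\subsection{Estimates in the mean}
For a random function $F$ on $G$ we write $\tn{F}:=(\BE\|F\|_p^p)^{1/p}$.

\begin{lemma} \label{l: mean}
The following hold for nonrandom functions $F$ in $L^p(G)$:
\begin{enumerate}
\item[(i)] $\big(\sum_j\tn{\mu_{ij}*F}^p\big)^{1/p}\leq(1+2nI\eta)\,\|F\|_p$ for every $i$
and every $F$;
\item[(ii)] $\tn{T_aF}\leq(1+2nI\eta)\,\|F\|_p$ for every $F$;
\item[(iii)] $\tn{T_aF}\geq1-o(1)$ for some $F$ of norm one.
\end{enumerate}
\end{lemma}

\begin{proof}
First we prove (i). We may assume that $F$ is continuous with compact support. Set
$\rho(y):=(\int_{K'}|F(ky)|^p\wrt k)^{1/p}$, which is constant on the cosets $K'y$, and
$$
E_j:=\big\{y\in G:\ \rho(y)>0,\ \ b_{j-1}\,\rho(y)<M^{-1/p}|F(y)|\leq b_j\,\rho(y)\big\}.
$$
These sets are disjoint. Let $X$ be the group $K$ with $M$ times its Haar measure, so
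that the cosets of $V$ have measure one. Then
$$
\mu_{ij}*F(x_ix)=\langle\cZ_{ij},\Phi_x\rangle,
\qquad\text{where}\quad\Phi_x(k):=M^{-1/p}F(x_jk^{-1}x).
$$
By left invariance, $\int_G\|\Phi_x\|_{L^p(X)}^p\wrt x=\|F\|_p^p$. The first part of
Lemma~\ref{l: kernels}~(iii), applied with $F\One_{E_j}$ in place of $F$, gives
$\tn{\mu_{ij}*(F\One_{E_j})}\leq\|F\One_{E_j}\|_p$.

As $k$ runs over $K$, the point $x_jk^{-1}x$ runs over $I_j\leq I$ cosets $K'y$, and
$\|\Phi_x\|^p_{L^p(X)}$ is the mean of the corresponding numbers $\rho(y)^p$. The part of
$\Phi_x$ that comes from $K'y\setminus E_j$ has norm at most $\rho(y)$, and its modulus
takes no value in $(b_{j-1}\rho(y),b_j\rho(y)]$. By the second part of
Lemma~\ref{l: kernels}~(iii) and H\"older's inequality,
$$
\big\|\mu_{ij}*(F\One_{G\setminus E_j})(x_ix)\big\|_{L^p(\BP)}
\leq2\eta\sum_{K'y}\rho(y)\leq2I\eta\,\|\Phi_x\|_{L^p(X)}.
$$
Hence $\tn{\mu_{ij}*F}\leq\|F\One_{E_j}\|_p+2I\eta\,\|F\|_p$, and (i) follows.

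Next we prove (ii). Set $F_j:=\la(x_j^{-1})F$. The $n$ families $(\zeta_{ij})_j$ are
independent, symmetric and identically distributed. Therefore
$$
\tn{T_aF}^p\leq\sum_i\BE\,\Big\|\sum_ja_{ij}\,\zeta_{ij}*F_j\Big\|_p^p
=\BE\sum_i\Big\|\sum_ja_{ij}\,\zeta_{1j}*F_j\Big\|_p^p
\leq\sum_j\tn{\zeta_{1j}*F_j}^p,
$$
where we have applied $\|a\|=1$ at each point of $G$. Now use (i).

Finally, we prove (iii). A translate of $-\supp f_j$ lies in $Q$, so $\iota$ is injective
on $\supp f_j$. Define $F_j^\circ(x_jk):=M^{1/p}f_j(\ga)$ if $k$ is in $K$ and
$kV=\iota(\ga)$ with $\ga$ in $\supp f_j$, and set $F_j^\circ=0$ elsewhere. These are
disjointly supported unit vectors. If $kV=t\,\iota(\ga)$ with $t$ in $\mathcal T$ and
$\ga$ in $Q^\circ$, then
$$
\mu_{ij}*F_j^\circ(x_ik)=\sigma_{it}\,(Z_j*f_j)(\om_{it},\ga).
$$
For such $k$ set $\Upsilon_i(x_ik):=\sigma_{it}\,\chi(\om_{it},\ga)$, and set
$\Upsilon_i=0$ elsewhere. The supports of the functions $\Upsilon_i$ are disjoint and
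nonrandom, and $(1-\eta)^2\leq\|\Upsilon_i\|_p^p\leq1$. By
Proposition~\ref{p: system}~(ii), the restriction of $\mu_{ij}*F_j^\circ$ to
$\supp\Upsilon_i$ is within $\eta$ of $\Upsilon_i$ in the norm $\tn{\cdot}$. This
restriction alone almost exhausts the bound in (i) for $F=F_j^\circ$. Consequently
$$
\tn{\mu_{ij}*F_j^\circ-\Upsilon_i}=o(1),
\qquad \tn{\mu_{ij'}*F_j^\circ}=o(1)\quad\text{if }j'\neq j.
$$
Choose a unit vector $\x _{}$ in $\ell^p_n$ on which $a$ attains its norm, call it $v$, and set
$F:=\sum_jv_jF_j^\circ$. Then $\tn{T_aF-\sum_i(av)_i\Upsilon_i}=o(1)$, which gives (iii).
\end{proof}

\subsection{Choice of a realization}
We need a law of large numbers that is uniform in $F$. For
$\Phi=(\Phi_{ij})$ in $\ell^p(H)^{n\times n}$ set
$$
S\Phi(k):=\sum_{i,j}(\cZ_{ij}*\Phi_{ij})(x_i^{-1}kx_iV)\quad\forall k\in K',
\qquad Y(\Phi):=\int_{K'}|S\Phi|^p\wrt k.
$$
The next proof treats large and small coefficients separately, as is customary for random
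orthogonal systems (cf.\ \cite{Bou}).

\begin{lemma} \label{l: LLN}
If $M$ is large enough, then with positive probability
$$
|Y(\Phi)-\BE Y(\Phi)|\leq\eta\,\|\Phi\|_p^p\qquad\forall\Phi\in\ell^p(H)^{n\times n}.
$$
\end{lemma}

\begin{proof}
In this proof the constants may depend on everything chosen before $H$. Each map
$k\mapsto x_i^{-1}kx_iV$ carries the Haar measure of $K'$ to a measure on $H$ that gives
mass at most $I/M$ to every point. Hence $\|S\Phi\|_{L^2(K')}\leq\Lambda\|\Phi\|_2$, where
$$
\Lambda^2:=\frac IM\sum_{i,j}\|\cZ_{ij}\|_{Cv_2(H)}^2.
$$
For fixed $\om_{it}$, convolution by $\cZ_{ij}$ is a sum of at most $M$ operators of norm
at most $C$, with independent signs. By \eqref{f: Tropp}, $\BE\Lambda^2\leq C\log M$. For
$\Phi$ and $\Phi'$ in the unit ball of $\ell^p$, which is contained in that of $\ell^2$,
\begin{equation} \label{f: Lip}
|Y(\Phi)-Y(\Phi')|\leq p\,\Lambda^p\,\|\Phi-\Phi'\|_2.
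\end{equation}

Set $s:=\lceil M^{1/10}\rceil$. Given $\Phi$ in the unit ball, keep its $s$ largest
entries, round their real and imaginary parts towards zero to multiples of $1/M$, and
replace the other entries by zero. The resulting vector $\Phi'$ satisfies
$$
\|\Phi-\Phi'\|_2\leq s^{1/2-1/p}+\sqrt{2s}/M\leq C\,M^{-c}.
$$
It belongs to a fixed subset $\mathcal N$ of the unit ball, with
$\log|\mathcal N|\leq Cs\log M$, whose elements have at most $s$ nonzero entries.

For $\Phi'$ in $\mathcal N$ we have $|S\Phi'|\leq Cs$, and changing one pair
$(\sigma_{it},\om_{it})$ alters $S\Phi'$ on a set of measure at most $Cs/M$. So it alters
$Y(\Phi')$ by at most $Cs^3/M$. By \eqref{f: McD}, the probability that
$|Y(\Phi')-\BE Y(\Phi')|>\eta/2$ for some $\Phi'$ in $\mathcal N$ is at most
$$
2\exp\big(Cs\log M-cM/s^6\big),
$$
which tends to $0$ as $M$ tends to $\infty$. Also, $\Lambda^2\leq C\log M$ with
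probability at least $1/2$. We conclude by applying \eqref{f: Lip} and its expectation,
and by homogeneity.
\end{proof}

\begin{proposition} \label{p: td}
Theorem~\ref{t: units} holds if $G$ is totally disconnected.
\end{proposition}

\begin{proof}
Fix a realization as in Lemma~\ref{l: LLN}. For $F$ in $L^p(G)$ and $g$ in $G$ set
$$
\Phi_{ij}^g(h):=a_{ij}\,M^{1/p'}\int_hF(x_jkx_i^{-1}g)\wrt k\qquad\forall h\in K/V.
$$
Then $T_aF(kg)=S\Phi^g(k)$ for $k$ in $K'$, so that
$\|T_aF\|_p^p=\int_GY(\Phi^g)\wrt g$. H\"older's inequality and left invariance give
$\int_G\|\Phi^g\|_p^p\wrt g\leq n^2\|F\|_p^p$. Therefore
$$
\big|\,\|T_aF\|_p^p-\tn{T_aF}^p\big|\leq n^2\eta\,\|F\|_p^p,
$$
and Lemma~\ref{l: mean}~(ii) and (iii) imply that $\|T_a\|=1+o(1)$.
\end{proof}

\section{Analysis of the remaining case} \label{s: Lie}

Suppose that $G$ is not totally disconnected. We use two facts from the solution of
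Hilbert's fifth problem \cite{MZ}. First, there is a nontrivial continuous homomorphism
$\alpha:\BR\to G$. Second, $G$ has an open subgroup $G'$ with arbitrarily small compact
normal subgroups $K$ such that $G'/K$ is a Lie group.

The one-parameter subgroups $\alpha_i:=x_i^{-1}\alpha x_i$ lie in $G'$. Choose an open
neighbourhood $U_0$ of the identity that contains none of them and is such that the sets
$x_iU_0$ are disjoint, and take $K\subseteq U_0$. Then $\alpha_i(t)K=\exp(tX_i)$, where
$X_i$ is a nonzero element of the Lie algebra $\frg$ of $G'/K$. The additive group
$\Sigma$ generated by $X_1,\ldots,X_n$ is free abelian of finite rank. So there is a
homomorphism $\phi:\Sigma\to\BZ$ such that all the integers $q_i:=\phi(X_i)$ are nonzero.

\subsection{A finite model}
Fix an odd prime $\ell>\max|q_i|$ and $\eta>0$, and apply Proposition~\ref{p: system} with
$D=\BZ/\ell\BZ$. For $\om$ in the finite space $\Om$, define functions on $D^N$ by
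$$
v_{j\om}(y):=\big(\BP(\om)\,\ell^{-N}\big)^{1/p}\,Z_j(\om,q_jy),
\qquad h_\om(y):=\big(\BP(\om)\,\ell^{-N}\big)^{1/p}\,\chi(\om,y).
$$
Note that $\sum_\om\|h_\om\|_p^p=1$. Next, take a prime $L>\max(\ell,n|\Om|)$ and distinct
nonzero residues $\nu(i,\om)$ modulo $L$, and define unit vectors in
$\ell^p\big((\BZ/L\BZ)^2\big)$ by
$$
u_{i\om}(s,s'):=L^{-1/p}\exp\big(2\pi\sqrt{-1}\,\nu(i,\om)s^2/L\big)\,\One_{\{s'=\nu(i,\om)\}}.
$$
We extend $f_j$, $h_\om$, $v_{j\om}$ and $u_{i\om}$ by zero to
$E:=D^N\times(\BZ/L\BZ)^2$.

\begin{lemma} \label{l: row column}
If $L$ is large enough, then the following hold for all functions $F$ and $F_{i\om}$ on
$E$:
\begin{enumerate}
\item[(i)] $\big(\sum_{j,\om}\|v_{j\om}*F\|_p^p\big)^{1/p}\leq(1+2n\eta)\,\|F\|_p$;
\item[(ii)] $\big\|\sum_{i,\om}u_{i\om}*F_{i\om}\big\|_p
\leq(1+\eta)\big(\sum_{i,\om}\|F_{i\om}\|_p^p\big)^{1/p}$.
\end{enumerate}
\end{lemma}

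\begin{proof}
It suffices to prove (i) for a unit vector $F$ in $\ell^p(D^N)$. The kernel
$Z_j(q_j\,\cdot)$ is still $\eta$-tuned to $(b_{j-1},b_j]$. By
Lemma~\ref{l: kernels}~(iii), applied to the functions $F(x-\cdot)$,
$$
\Big(\sum_\om\|v_{j\om}*F\|_p^p\Big)^{1/p}
\leq\big\|F\,\One_{\{b_{j-1}<|F|\leq b_j\}}\big\|_p+2\eta,
$$
and (i) follows.

In (ii) the translations in the variable $s'$ can be absorbed into the functions
$F_{i\om}$, so it suffices to work on $\BZ/L\BZ$. Denote by $C_\nu$ convolution by
$L^{-1/2}\exp(2\pi\sqrt{-1}\,\nu s^2/L)$. By the evaluation of Gauss sums, $C_\nu$ is
unitary if $\nu\neq0$, and the entries of $C_{\nu'}^*C_\nu$ have modulus $L^{-1/2}$ if
$\nu\neq\nu'$. By interpolation, $\|C_{\nu'}^*C_\nu\|_{p\to p'}\leq L^{1/2-1/p}$. Thus,
with $\nu$ running over the $n|\Om|$ chosen residues,
$$
\Big\|L^{1/2-1/p}\sum_\nu C_\nu F_\nu\Big\|_p^2\leq\Big\|\sum_\nu C_\nu F_\nu\Big\|_2^2
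\leq\big(1+n|\Om|\,L^{1/2-1/p}\big)\sum_\nu\|F_\nu\|_p^2 .
$$
Since $p<2$, this proves (ii) for large $L$.
\end{proof}

\subsection{Transference to $G$}
Set $d:=N+2$, denote by $\pi:\BZ^d\to E$ the natural projection, and fix a set
$Q\subseteq\BZ^d$ that $\pi$ maps bijectively onto $E$. For a homomorphism
$\iota:\BZ^d\to G$ and a function $u$ on $E$, define the measure
$$
u^\iota:=\frac1{|Q|}\sum_{z,z'\in Q}u\big(\pi(z-z')\big)\,\delta_{\iota(z-z')}.
$$
This combines Jodeit's extension \cite{J} with the transference method of Coifman and
Weiss \cite{CW}. Convolution by $u^\iota$ is the composition of three maps: the isometry
$$
F\mapsto|Q|^{-1/p}\big(\la(\iota(-z))F\big)_{z\in Q}
$$
of $L^p(G)$ into $\ell^p(E;L^p(G))$, convolution by $u$ on $E$, and the contraction
$(F_z)\mapsto|Q|^{-1/p'}\sum_z\la(\iota(z))F_z$. The first and last of these do not depend
on $u$. Hence, by Fubini's theorem, \emph{the estimates of Lemma~\ref{l: row column} hold
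on $L^p(G)$ for the measures $v_{j\om}^\iota$ and $u_{i\om}^\iota$.}

Choose $t$ in $\BR^d$ so that the map $(Y_1,\ldots,Y_d)\mapsto\sum t_kY_k$ from $\Sigma^d$
to $\frg$ is injective; it suffices to avoid countably many proper subspaces. For
$\delta>0$ set $\iota(\ga):=\alpha(\delta\,t\cdot\ga)$ and $\iota_i:=x_i^{-1}\iota\,x_i$,
and define
\begin{equation} \label{f: mu Lie}
\mu_{ij}:=\sum_\om u_{i\om}^\iota*\delta_{x_ix_j^{-1}}*v_{j\om}^\iota
=\sum_\om\delta_{x_i}*u_{i\om}^{\iota_i}*v_{j\om}^{\iota_j}*\delta_{x_j^{-1}}.
\end{equation}
For small $\delta$ this measure is supported in $x_iUx_j^{-1}$. The test functions for the
lower bound come from the usual contraction of a Lie group to its Lie algebra.

\begin{lemma} \label{l: J}
Suppose that $\eta'>0$. For all sufficiently small $\delta$ there is a linear map
$J:\ell^p(E)\to L^p(G)$ such that the following hold for every unit vector $\Phi$:
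\begin{enumerate}
\item[(i)] $J\Phi$ is supported in $U_0$ and $\big|\|J\Phi\|_p-1\big|\leq\eta'$;
\item[(ii)] $\big\|\la(\iota_i(\ga))J\Phi-J\big[\Phi(\cdot-q_i\pi(\ga))\big]\big\|_p\leq\eta'$
for all $i$ and all $\ga$ in $Q-Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Denote by $\Ga$ the image of $\Sigma^d$ in $\frg$, and define a homomorphism
$\psi:\Ga\to E$ by $\psi(\sum t_kY_k):=\pi(\phi(Y_1),\ldots,\phi(Y_d))$. Then
$\psi((t\cdot\ga)X_i)=q_i\pi(\ga)$. Since $q_i$ is prime to $\ell L$, $\psi$ is onto.

Let $B$ be a cube in $\Ga$, with respect to some basis, whose side is a multiple of
$\ell L$. Then $\psi$ takes all its values equally often on $B$. Let $O$ be a ball around
$0$ in $\frg$ such that the sets $Y+O$, $Y\in B$, are disjoint. The formula
$$
J_0\Phi:=\Big(\frac{|E|}{|B|\,|O|}\Big)^{1/p}\sum_{Y\in B}\Phi(\psi(Y))\,\One_{Y+O}
$$
defines an isometry into $L^p(\frg)$. For $Y_0$ in $\Ga$, the functions
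$(J_0\Phi)(\cdot-Y_0)$ and $J_0[\Phi(\cdot-\psi(Y_0))]$ differ in norm by at most
$2\big(|E|\,|B\setminus(B+Y_0)|/|B|\big)^{1/p}$. We take $B$ so large that this is less
than $\eta'/2$ for the finitely many vectors $Y_0=(t\cdot\ga)X_i$ with $\ga$ in $Q-Q$.

Now set $J\Phi(g):=\delta^{-(\dim\frg)/p}J_0\Phi(Y)$ if $g$ is in $G'$ and
$gK=\exp(\delta Y)$ with $Y$ in $B+O$, and set $J\Phi=0$ elsewhere. Normalize the Lebesgue
measure on $\frg$ so that the Haar measure of $G'/K$ has density $1$ at the origin in
exponential co-ordinates. Then (i) holds for small $\delta$. Moreover,
$\delta^{-1}\log\big(\exp(-\delta Y_0)\exp(\delta Y)\big)$ tends to $Y-Y_0$, uniformly on
bounded sets, as $\delta$ tends to $0$. The functions $J_0\Phi$ form a finite dimensional
space of bounded, compactly supported, almost everywhere continuous functions, so (ii)
follows by dominated convergence.
\end{proof}

\begin{proposition} \label{p: Lie}
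Theorem~\ref{t: units} holds if $G$ is not totally disconnected.
\end{proposition}

\begin{proof}
By \eqref{f: mu Lie},
$$
T_aF=\sum_{i,\om}u_{i\om}^\iota*\la(x_i)\Big[\sum_ja_{ij}\,\la(x_j^{-1})(v_{j\om}^\iota*F)\Big].
$$
We apply in turn the transferred form of Lemma~\ref{l: row column}~(ii), the bound
$\|a\|=1$ at each point of $G$, and the transferred form of
Lemma~\ref{l: row column}~(i). This gives $\|T_a\|\leq(1+\eta)(1+2n\eta)$.

To prove the lower bound, observe that by Lemma~\ref{l: J}~(ii)
$$
\Big\|u^{\iota_i}*J\Phi-J\Big[\sum_{y\in E}u(y)\,\Phi(\cdot-q_iy)\Big]\Big\|_p
\leq\eta'\,\|u\|_1\,\|\Phi\|_p
$$
for all functions $u$ and $\Phi$ on $E$. By Proposition~\ref{p: system}~(iii),
$\sum_yv_{j\om}(y)f_j(\cdot-q_jy)=h_\om$. The function
$$
\Psi_i:=\sum_\om\sum_yu_{i\om}(y)\,h_\om(\cdot-q_iy)
$$
has norm one, because the terms indexed by $\om$ have norms $\|h_\om\|_p$ and are
supported in the disjoint sets $\{s'=q_i\nu(i,\om)\}$. Set $F_j^\circ:=\la(x_j)Jf_j$ and
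$\Upsilon_i:=\la(x_i)J\Psi_i$. If $\eta'$ is small enough in terms of the finite model,
then each of these two families consists of disjointly supported functions of norm
$1+o(1)$, and
$$
\sum_\om\|v_{j\om}^\iota*F_j^\circ\|_p^p=1+o(1),
\qquad\|\mu_{ij}*F_j^\circ-\Upsilon_i\|_p=o(1).
$$
The first relation and the transferred form of Lemma~\ref{l: row column}~(i) force
$\sum_\om\|v_{j'\om}^\iota*F_j^\circ\|_p^p=o(1)$ for $j'\neq j$. By part (ii) of the same
lemma, $\|\mu_{ij'}*F_j^\circ\|_p=o(1)$ for $j'\neq j$. Hence, for every unit vector $w$
in $\ell^p_n$,
$$
\Big\|T_a\Big(\sum_jw_jF_j^\circ\Big)-\sum_i(aw)_i\,\Upsilon_i\Big\|_p=o(1).
$$
Choosing $w$ so that $\|aw\|_p=1$, we obtain $\|T_a\|\geq1-o(1)$, as required.
\end{proof}

Propositions~\ref{p: td} and~\ref{p: Lie} together prove Theorem~\ref{t: units}, and hence
Theorem~\ref{t: main}.

\begin{thebibliography}{ALR}

\bibitem[ALR]{ALR} G.~An, J.-J.~Lee and Z.-J.~Ruan, \textit{On $p$-approximation
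properties for $p$-operator spaces}, J. Funct. Anal. \textbf{259} (2010), 933--974.

\bibitem[Be]{Be} W.~Beckner, \textit{Inequalities in Fourier analysis}, Ann. of Math.
\textbf{102} (1975), 159--182.

\bibitem[Bou]{Bou} J.~Bourgain, \textit{Bounded orthogonal systems and the
$\Lambda(p)$-set problem}, Acta Math. \textbf{162} (1989), 227--245.

\bibitem[Bo]{Bo} M.~Bo\.zejko, \textit{Remark on Herz--Schur multipliers on free groups},
Math. Ann. \textbf{258} (1981), 11--15.

\bibitem[BF]{BF} M.~Bo\.zejko and G.~Fendler, \textit{Herz--Schur multipliers and
completely bounded multipliers of the Fourier algebra of a locally compact group}, Boll.
Un. Mat. Ital. A (6) \textbf{3} (1984), 297--302.

\bibitem[CW]{CW} R.R.~Coifman and G.~Weiss, Transference Methods in Analysis, CBMS
Regional Conf. Ser. in Math. \textbf{31}, Amer. Math. Soc., 1976.

\bibitem[CH]{CH} M.~Cowling and U.~Haagerup, \textit{Completely bounded multipliers of the
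Fourier algebra of a simple Lie group of real rank one}, Invent. Math. \textbf{96} (1989),
507--549.

\bibitem[Da]{Da} M.~Daws, \textit{$p$-operator spaces and Fig\`a-Talamanca--Herz
algebras}, J. Operator Theory \textbf{63} (2010), 47--83.

\bibitem[DH]{DH} J.~De~Canni\`ere and U.~Haagerup, \textit{Multipliers of the Fourier
algebras of some simple Lie groups and their discrete subgroups}, Amer. J. Math.
\textbf{107} (1985), 455--500.

\bibitem[FM]{X} \textit{Fourier multipliers and amenability of discrete groups}, preprint
(2026), arXiv:2612.32346.

\bibitem[Ha]{Ha} U.~Haagerup, \textit{An example of a non nuclear $C^*$-algebra, which has
the metric approximation property}, Invent. Math. \textbf{50} (1979), 279--293.

\bibitem[Hn]{Hn} O.~Hanner, \textit{On the uniform convexity of $L^p$ and $l^p$}, Ark.
Mat. \textbf{3} (1956), 239--244.

\bibitem[H1]{H1} C.~Herz, \textit{Harmonic synthesis for subgroups}, Ann. Inst. Fourier
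\textbf{23} (1973), no.~3, 91--123.

\bibitem[H2]{H2} C.~Herz, \textit{Une g\'en\'eralisation de la notion de transform\'ee de
Fourier--Stieltjes}, Ann. Inst. Fourier \textbf{24} (1974), no.~3, 145--157.

\bibitem[J]{J} M.~Jodeit, \textit{Restrictions and extensions of Fourier multipliers},
Studia Math. \textbf{34} (1970), 215--226.

\bibitem[L]{L} V.~Losert, \textit{On multipliers and completely bounded multipliers --
the case $SL(2,\BR)$}, manuscript.

\bibitem[Mc]{Mc} C.~McDiarmid, \textit{On the method of bounded differences}, in Surveys
in Combinatorics, London Math. Soc. Lecture Note Ser. \textbf{141}, Cambridge Univ. Press,
1989, 148--188.

\bibitem[MZ]{MZ} D.~Montgomery and L.~Zippin, Topological Transformation Groups,
Interscience, New York, 1955.

\bibitem[T]{T} J.A.~Tropp, \textit{User-friendly tail bounds for sums of random matrices},
Found. Comput. Math. \textbf{12} (2012), 389--434.

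\bibitem[V]{V} I.~Vergara, \textit{The $p$-approximation property for simple Lie groups
with finite center}, J. Funct. Anal. \textbf{273} (2017), 3463--3503.

\end{thebibliography}
\end{document}
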